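\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ps}{\mathsf{p}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}

\title{Integral Presentations of the Grothendieck Rings of Wreath Product Categories and their Limits}
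\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC$ be a tensor category over an algebraically closed field. We present the Grothendieck ring of the wreath product category $\WW_n(\CC)$ by generators and relations over $\Z$, in every characteristic, both for each finite $n$ and in the limit $n\to\infty$. In characteristic zero the limit is the Grothendieck ring of the wreath product Deligne category, for which Ryba gave a presentation over $\Q$ and left the integral problem open. For finite $n$ we obtain, in particular, finite presentations of the ordinary and modular representation rings of $G\wr S_n$. The Grothendieck ring of $\CC$ may be replaced by an arbitrary ring $R$, torsion allowed. The limiting relations then present the Hopf algebra of distributions on the formal unit group of $W_\Sigma\otimes R$, where $W_\Sigma$ is any truncation of the big Witt vectors. Finally, we determine exactly when the untruncated algebra admits a $\lambda$-ring structure, and show that it is then the free $\lambda$-ring on the additive group of $R$.
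\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be an associative ring with identity. For $R$ free as a $\Z$-module, Ryba \cite{Ryba} constructed a ring $\G_\infty^{\Z}(R)$. If $R$ is the Grothendieck ring $\G(\CC)$ of a tensor category in characteristic zero, this is the Grothendieck ring of Mori's category $S_t(\CC)$ \cite{Mori}, or equivalently the limit of the Grothendieck rings of the wreath products $\WW_n(\CC)$ \cite{RybaStable}. It is generated by elements $e_k(a)$, $a\in R$, which are variants of Harman's basic hooks \cite{Harman}. Theorem 6.5 of \cite{Ryba} presents this ring after tensoring with $\Q$. An integral presentation is obtained there when every product of basis elements of $R$ is a basis element or zero (Corollary 5.9), and the general case is left open (Remark 6.6).

We give an integral presentation in general. We also remove three restrictions: $R$ need not be free, the ground field need not have characteristic zero, and $n$ need not be infinite. Put
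\[
D_a(t)=\sum_{k\geq0}(-1)^ke_k(a)t^k,\qquad e_0(a)=1.
\]
In characteristic zero, a complete set of relations for the limiting ring is
\begin{align*}
D_a(u)D_{ba}(uv)^{-1}D_b(v)&=D_b(v)D_{ab}(uv)^{-1}D_a(u),\\
D_{a+b}(t)&=\prod_{w}D_{w(a,b)}(t^{|w|}),
\end{align*}
where $w$ runs through the Lyndon words in two letters in increasing order. The first relation is Ryba's. The second replaces his logarithmic relation. In characteristic $p$ exactly one further family is added:
\[
\prod_{\zeta^p=1}D_a(\zeta t)=D_{a^p}(t^p),
\]
where $\zeta$ runs through the complex $p$-th roots of unity, so that the left side expands with integer coefficients. These statements are Theorems \ref{main} and \ref{ultra}. Theorem \ref{hooks} gives the corresponding presentation on the basic hooks alone.

For finite $n$, Harman \cite{Harman} found generators of $\G(\WW_n(\CC))$ in characteristic zero. We determine the relations, in any characteristic (Theorems \ref{finite} and \ref{groth}). One keeps the $e_k(a)$ with $k\leq n$ and truncates the relations above. One then adds the equation $e_n(1)^2=1$, and the vanishing of certain coefficients, of degree between $n+1$ and $2n$, in the Lyndon products
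\[
\prod_wD_{w(a_1,\ldots,a_r)}\bigl(w(x_1,\ldots,x_r)\bigr).
\]
This yields a finite presentation when $\CC$ has finitely many simple objects. We are not aware of an earlier presentation valid for all $n$ even for the representation ring of $S_n$; the case of $S_6$ is computed in \cite{SZZ}.

Behind these results is a description by distributions. For every ring $R$ and every truncation set $\Sigma$, we construct the Hopf algebra $\G_\infty^\Sigma(R)$ of distributions on the formal neighbourhood of the identity in $(W_\Sigma\otimes R)^\times$, and prove a Poincar\'e--Birkhoff--Witt theorem for it. This extends Theorem 9.9 of \cite{Ryba}, which treats free $R$ and the big Witt vectors, in the direction proposed in Remark 9.10 there. Characteristic $p$ corresponds to the set of integers prime to $p$.

Ryba also showed that $\G_\infty^\Z(R)$ is a $\lambda$-ring if $R$ is a $\lambda$-ring which is free over $\Z$. For arbitrary $R$, we show that a $\lambda$-ring structure exists if and only if $R$ admits a pre-$\lambda$-ring structure (Theorem \ref{lambda}).

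Several of the ideas are borrowed. Our addition relation is modelled on Amitsur's formula for the characteristic polynomial of a sum \cite{Amitsur}, and on its proof via Lyndon words by Reutenauer and Sch\"utzenberger \cite{RS}. For $R=\Z$, the expansion in Proposition \ref{lyndonproduct} is equivalent to Lee's formula for the inverse surjective Frobenius transform \cite{Lee}. For $\Sigma=\{1\}$ the rings of Section 7 are Roby's divided power rings \cite{Roby}. Their abelianisations were presented by Vaccarino \cite{Vaccarino}; see also \cite{Domokos}.

Section 2 collects background, and Section 3 states what we use from \cite{Ryba}. Section 4 constructs $\G_\infty^\Sigma(R)$. The relations are proved in Section 5 and shown to be complete in Section 6. Section 7 treats finite $n$, and Section 8 identifies the resulting rings with Grothendieck rings. Section 9 concerns $\lambda$-rings.

\section{Background}
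Unadorned tensor products of abelian groups are over $\Z$.

\subsection{Symmetric Functions and Witt Vectors}
Let $\Lambda=\Z[e_1,e_2,\ldots]$ be the ring of symmetric functions. We follow \cite{Macdonald}, except that the power sums are written $\ps_l$. We use the identities
\begin{equation}\label{cauchy}
\sum_k(-1)^ke_kt^k=\exp\Bigl(-\sum_l\frac{\ps_lt^l}{l}\Bigr),\qquad
\exp\Bigl(\sum_l\frac{\ps_l\otimes\ps_l}{l}\Bigr)=\sum_\lambda s_\lambda\otimes s_\lambda=\sum_\lambda e_\lambda\otimes\omega(m_\lambda).
\end{equation}
Each of the families $s_\lambda$, $e_\lambda$, $\omega(m_\lambda)$ is a $\Z$-basis of $\Lambda$.

Let $A$ be a commutative ring. The Frobenius endomorphism $\Fr_m$ of the group $1+tA[[t]]$ is defined by the universal formula $(\Fr_mf)(t^m)=\prod_{\zeta^m=1}f(\zeta t)$. Give the $j$-th coefficient of $f$ weight $j$. Then the $k$-th coefficient of $\Fr_mf$ is an integer polynomial in those of $f$, homogeneous of weight $mk$. We have $\Fr_m\Fr_{m'}=\Fr_{mm'}$, and over $\Q$
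\begin{equation}\label{frob}
\Fr_m\exp\Bigl(-\sum_k\frac{P_kt^k}{k}\Bigr)=\exp\Bigl(-\sum_k\frac{P_{mk}t^k}{k}\Bigr).
\end{equation}

Throughout, $N$ denotes a nilpotent commutative ring (without identity), and $N^+=\Z\oplus N$. Every such $N$ is a quotient of a torsion-free one, namely the augmentation ideal of a truncated polynomial ring. Let $\Wh(N)$ be the ring of big Witt vectors over $N$ with finitely many nonzero components. We recall the following facts \cite{Cartier,Hazewinkel}.
\begin{enumerate}
\item[(W1)] Every element of $\Wh(N)$ is uniquely a finite sum $\xi=\sum_mV_m[x_m]$. The map $\xi\mapsto\prod_m(1-x_mz^m)$ identifies the additive group with the multiplicative group of polynomials $1+zN[z]$. The ghost components $w_l(\xi)=\sum_{m\mid l}mx_m^{l/m}$ are ring homomorphisms.
\item[(W2)] We have $V_m[x]\,V_k[y]=g\,V_{mk/g}[x^{k/g}y^{m/g}]$, where $g=\gcd(m,k)$. In particular $[x][y]=[xy]$, and $\Wh(N)$ is nilpotent.
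\item[(W3)] Let $\Sigma\subseteq\Z_{>0}$ be a \emph{truncation set}, that is, a nonempty set closed under taking divisors. The $V_m[x]$ with $m\notin\Sigma$ span an ideal. Every element of the quotient $\Wh_\Sigma(N)$ is uniquely a finite sum $\sum_{m\in\Sigma}V_m[x_m]$.
\end{enumerate}
Let $\partial\Sigma$ be the set of $m\notin\Sigma$ whose proper divisors all lie in $\Sigma$. For $p$ prime or zero, let $\Sigma_p$ be the set of positive integers not divisible by $p$. Thus $\partial\Sigma_0=\varnothing$, and $\partial\Sigma_p=\{p\}$ for $p$ prime. We omit $\Sigma$ from the notation when $\Sigma=\Sigma_0$.

We need the Cartier pairing.

\begin{lemma}\label{pairing}
For $f\in1+tA[[t]]$ and $\xi=\sum_mV_m[x_m]\in\Wh(N)$, put
\[
\langle f,\xi\rangle=\prod_m(\Fr_mf)(x_m)\in1+N\otimes A.
\]
This is a group homomorphism in each argument. If $A$ and $N$ are torsion-free and $f=\exp(-\sum_lP_lt^l/l)$, then $\langle f,\xi\rangle=\exp(-\sum_lw_l(\xi)\otimes P_l/l)$.
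\end{lemma}
\begin{proof}
The last formula follows from \eqref{frob}. It proves the first assertion in the torsion-free case, and the general case follows by passing to quotients.
\end{proof}

\subsection{Lyndon Words}
Order the words in letters $X_1<\cdots<X_r$ lexicographically. A \emph{Lyndon word} is a nonempty word which is strictly smaller than each of its proper nonempty suffixes. Let $\mathcal L_r$ be the set of Lyndon words. Products over $\mathcal L_r$ are always taken in increasing order from left to right. We write $|w|$ for the length of $w$, and $w(\ba)$ for its value at $\ba=(a_1,\ldots,a_r)$.

Every word is uniquely a weakly decreasing product of Lyndon words \cite[Theorem 5.1.5]{Lothaire}. Hence $(1-\sum_iX_i)^{-1}$ is the decreasing product of the series $(1-w)^{-1}$. Inverting gives an identity of noncommutative power series:
\begin{equation}\label{lyndon}
1-X_1-\cdots-X_r=\prod_{w\in\mathcal L_r}(1-w).
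\end{equation}

\subsection{Tensor Categories and Wreath Products}
Let $\Bbbk$ be an algebraically closed field of characteristic $p\geq0$. Let $\CC$ be a tensor category over $\Bbbk$, or more generally a ring category \cite[Section 4.2]{EGNO}. Its Grothendieck ring $\G(\CC)$ is free on the set $I(\CC)$ of isomorphism classes of simple objects. The wreath product $\WW_n(\CC)$ is the category of $S_n$-equivariant objects of the Deligne power $\CC^{\boxtimes n}$. For example, if $\CC=\mathrm{Rep}_\Bbbk(G)$ for a finite group $G$, then $\WW_n(\CC)=\mathrm{Rep}_\Bbbk(G\wr S_n)$.

The simple objects of $\WW_n(\CC)$ are, without repetition,
\begin{equation}\label{simples}
\Ind_{\prod_US_{n_U}}^{S_n}\Bigl(\boxtimes_{U\in I(\CC)}\bigl(U^{\boxtimes n_U}\otimes L_U\bigr)\Bigr),
\end{equation}
where $\sum_Un_U=n$ and $L_U$ is a simple $\Bbbk S_{n_U}$-module. This is Clifford theory, and it does not depend on $p$. Indeed, the socle in $\CC^{\boxtimes n}$ of a simple equivariant object is stable, so the object is semisimple in $\CC^{\boxtimes n}$. It is therefore induced from an isotypic component, of type $\boxtimes_UU^{\boxtimes n_U}$ say. That simple object is equivariant for its stabiliser $\prod_US_{n_U}$, so the multiplicity space is a simple module for the stabiliser.

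\section{The Limiting Grothendieck Ring in the Free Case}
Suppose that $R$ has a $\Z$-basis $I$. We recall the construction in Section 4 of \cite{Ryba}. Let $\G_\infty^\Q(R)$ be the tensor product, over $l\geq1$, of copies of the enveloping algebra of the Lie algebra $\Q\otimes R$. Write $T_l(a)$ for the element $a$ in the $l$-th copy. For a power series $f$ over $R$ with constant term $1$, put $\Theta_l(f)=\exp T_l(\log f)$. The Baker--Campbell--Hausdorff formula gives $\Theta_l(fg)=\Theta_l(f)\Theta_l(g)$.

For a finitely supported family of partitions $\vec\lambda=(\vec\lambda(U))_{U\in I}$, write $s_{\vec\lambda}=\prod_Us^{(U)}_{\vec\lambda(U)}\in\bigotimes_{U\in I}\Lambda^{(U)}$. Elements $Z_{\vec\lambda}$ are defined by
\begin{equation}\label{rybagf}
\sum_{\vec\lambda}s_{\vec\lambda}\otimes Z_{\vec\lambda}=\prod_{l\geq1}\Theta_l\Bigl(1+\sum_{U\in I}\ps_l^{(U)}U\Bigr).
\end{equation}
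They form a basis of $\G_\infty^\Q(R)$, and $\G_\infty^\Z(R)$ is their $\Z$-span. Ryba's generators are the coefficients of the grouplike series $E_a(t)$ given by $E_a(-t)=\prod_l\Theta_l(1-t^la)$.

\section{General Setup}
From now on $R$ is any ring and $\Sigma$ is any truncation set. As $R$ may have torsion, we cannot work inside a $\Q$-algebra. We first construct the underlying group of our algebra, and then its multiplication.

\begin{definition}
For an abelian group $M$, let $\Lambda_\Sigma(M)$ be the commutative ring with generators $e_k[a]$, for $k\geq1$ and $a\in M$, and relations
\[
D[a+b]=D[a]\cdot D[b],\qquad\Fr_mD[a]=1\quad(m\notin\Sigma),
\]
where $D[a](t)=1+\sum_{k\geq1}(-1)^ke_k[a]t^k$. It is graded by $\deg e_k[a]=k$, with homogeneous components $\Lambda^k_\Sigma(M)$.
\end{definition}

It suffices to impose the second relation for $m\in\partial\Sigma$. A homomorphism from $\Lambda_\Sigma(M)$ to a commutative ring $A$ is a group homomorphism from $M$ to $\bigcap_{m\notin\Sigma}\ker\Fr_m\subseteq1+tA[[t]]$. Hence $\Lambda_\Sigma$ takes direct sums to tensor products. If $M$ has a basis $I$, then $\Lambda(M)=\bigotimes_{U\in I}\Lambda^{(U)}$, and $\Lambda_\Sigma(M)$ is its quotient by the relations $\Fr_mD[U]=1$ for $U\in I$ and $m\in\partial\Sigma$.

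By Lemma \ref{pairing} there is a natural group homomorphism
\[
\delta:\Wh_\Sigma(N)\otimes M\longrightarrow1+N\otimes\Lambda_\Sigma(M),\qquad\delta(\xi\otimes a)=\langle D[a],\xi\rangle^{-1}.
\]

\begin{definition}
Let $X$ be a functor from nilpotent commutative rings to sets, and let $B$ be an abelian group. A \emph{$B$-valued function} on $X$ is a natural map $X(N)\to N^+\otimes B$. The \emph{group of distributions} on $X$ is the abelian group receiving a universal function.
\end{definition}

Suppose that $X$ is a formal affine space, $X(N)=\bigoplus_{j\in J}N$. Evaluation on truncated polynomial rings shows that a function is an arbitrary formal sum of monomials in the coordinates, with coefficients in $B$. So the distributions are free on the functionals extracting the coefficients, as in the usual definition. Allowing all $B$, rather than only $\Z$, is what retains torsion for other $X$.

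\begin{theorem}\label{dist}
For every abelian group $M$, the group of distributions on $\Wh_\Sigma\otimes M$ is $\Lambda_\Sigma(M)$, with universal function $\delta$.
\end{theorem}
\begin{proof}
First let $\Sigma=\Sigma_0$ and let $M$ have a basis $I$. Write a point as $\sum_U\xi_U\otimes U$, where $\xi_U$ corresponds under (W1) to $1+\sum_k(-1)^kc_{k,U}z^k$. The coordinates $c_{k,U}$ make $\Wh\otimes M$ a formal affine space, and $w_l(\xi_U)$ is the image of $\ps_l$ under $e_k\mapsto c_{k,U}$. By Lemma \ref{pairing} and \eqref{cauchy},
\[
\delta\Bigl(\sum_U\xi_U\otimes U\Bigr)=\prod_U\sum_\lambda\Bigl(\prod_ic_{\lambda_i,U}\Bigr)\otimes\omega(m_\lambda)^{(U)}.
\]
This holds for torsion-free $N$, hence for all $N$. The coefficients of the distinct monomials in the coordinates form a basis of $\Lambda(M)$, so $\delta$ is universal.

In general write $M=F/K$ with $F$ free. Call a pair $(m,a)\in\Z_{>0}\times F$ \emph{null} if $m\notin\Sigma$ or $a\in K$. Then $\Wh_\Sigma(N)\otimes M$ is the quotient of $\Wh(N)\otimes F$ by the subgroup generated by the $V_m[x]\otimes a$ with $(m,a)$ null. Likewise $\Lambda_\Sigma(M)=\Lambda(F)/J$, where the ideal $J$ is generated by the nonconstant coefficients of $\Fr_mD[a]$ with $(m,a)$ null. By the first case, it suffices to show for additive $\phi:\Lambda(F)\to B$ that $\phi\delta$ descends to $\Wh_\Sigma\otimes M$ exactly when $\phi(J)=0$. For $\eta\in\Wh(N)\otimes F$ we have
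\[
\delta(\eta-V_m[x]\otimes a)=\delta(\eta)\cdot(\Fr_mD[a])(x).
\]
So $\phi\delta$ descends if $\phi(J)=0$.

Conversely, suppose that it descends. Let $(m,a)$ be null and let $g$ be the $k$-th coefficient of $\Fr_mD[a]$, where $k\geq1$. Enlarge $N^+$ to $N^+[x]/(x^{k+1})$ and take the coefficient of $x^k$ above. We find $\phi(\delta(\eta)\cdot g)=0$ for all $N$ and $\eta$. By uniqueness in the first case, the map $y\mapsto\phi(y\cdot g)$ is zero. Thus $\phi(J)=0$.
\end{proof}

\begin{corollary}\label{torsionfree}
If $M$ has a basis $I$, then $\Lambda_\Sigma(M)$ is a free abelian group. It is the image of $\bigotimes_U\Lambda^{(U)}$ in $\Q[\ps_l^{(U)}:l\in\Sigma,\ U\in I]$ under the map setting the other power sums to zero.
\end{corollary}
\begin{proof}
By (W3), $\Wh_\Sigma\otimes M$ is a formal affine space, so its group of distributions is free. It therefore embeds in $\Q\otimes\Lambda_\Sigma(M)$, which is the stated polynomial ring by \eqref{frob}.
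\end{proof}

The ring $\Wh_\Sigma(N)\otimes R$ is nilpotent, so $1+\Wh_\Sigma(N)\otimes R$ is a group. This group functor is what we mean by the formal neighbourhood of the identity in $(W_\Sigma\otimes R)^\times$.

\begin{theorem}\label{hopf}
The abelian group $\Lambda_\Sigma(R)$ has a unique Hopf algebra structure, denoted $\G_\infty^\Sigma(R)$, such that
\[
\delta(\xi)\,\delta(\eta)=\delta(\xi+\eta+\xi\eta),\qquad\Delta\delta(\xi)=\delta(\xi)\otimes\delta(\xi).
\]
Its identity is $1$. It is functorial in $R$, and under shrinking $\Sigma$. For any ring $B$, ring homomorphisms $\G_\infty^\Sigma(R)\to B$ correspond to natural group homomorphisms $1+\Wh_\Sigma(N)\otimes R\to1+N\otimes B$.
\end{theorem}
\begin{proof}
Let $X=\Wh_\Sigma\otimes R$. By Theorem \ref{dist} for $M=R^k$, the distributions on $X^k$ are $\Lambda_\Sigma(R)^{\otimes k}$, with universal function $\delta^{\otimes k}$. Hence every natural map $X^k\to X^l$ induces an additive map $\Lambda_\Sigma(R)^{\otimes k}\to\Lambda_\Sigma(R)^{\otimes l}$, compatibly with composition and products. Apply this to the group law $\xi+\eta+\xi\eta$, its identity and inverse, the diagonal, and the map to a point. The group axioms become the Hopf algebra axioms. Functoriality follows in the same way. Finally, by uniqueness on $X^2$, an additive map $\phi$ is multiplicative exactly when $\phi\delta$ is.
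\end{proof}

We write $e_k(a)$ and $D_a(t)$ for $e_k[a]$ and $D[a](t)$ when they are viewed in $\G_\infty^\Sigma(R)$. Thus products, inverses and $\Fr_m$ of symbols with square brackets refer to the commutative product, written with a dot. For the other symbols they refer to the new product.

\begin{proposition}\label{theta}
Let $\bx=(x_1,\ldots,x_r)$ be commuting variables. The formula
\begin{equation}\label{thetadef}
\Theta\Bigl(1-\sum_{\alpha\neq0}\bx^\alpha a_\alpha\Bigr)=\prod_{\alpha\neq0}D[a_\alpha](\bx^\alpha)
\end{equation}
defines a group homomorphism $\Theta:1+(\bx)R[[\bx]]\to\G_\infty^\Sigma(R)[[\bx]]^\times$ with grouplike values. In particular $\Theta(1-\bx^\alpha a)=D_a(\bx^\alpha)$.
\end{proposition}
\begin{proof}
Let $N=(\bx)/(\bx)^j\subset\Z[\bx]/(\bx)^j$. Since $[x][y]=[xy]$, the map $1-\sum\bx^\alpha a_\alpha\mapsto1-\sum[\bx^\alpha]\otimes a_\alpha$ is a homomorphism to $1+\Wh_\Sigma(N)\otimes R$. Its composite with $1+\xi\mapsto\delta(\xi)$ is $\Theta$ modulo $(\bx)^j$.
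\end{proof}

The coefficients of the series $\Theta(1-\sum_ix_ia_i)$ are, up to sign, the monomials in the $e_k[a]$, so they span $\Lambda_\Sigma(R)$. A bilinear identity may therefore be checked on pairs of such series in disjoint sets of variables.

\begin{proposition}\label{pbw}
The subgroups $\bigoplus_{k\leq d}\Lambda_\Sigma^k(R)$ form a ring filtration of $\G_\infty^\Sigma(R)$. The associated graded ring is $\Lambda_\Sigma(R)$ with its commutative product.
\end{proposition}
\begin{proof}
By Proposition \ref{theta},
\[
\Theta\Bigl(1-\sum_ix_ia_i\Bigr)\Theta\Bigl(1-\sum_jy_jb_j\Bigr)=\prod_iD[a_i](x_i)\cdot\prod_jD[b_j](y_j)\cdot\prod_{i,j}D[-a_ib_j](x_iy_j).
\]
In the last product, a term of degree $2k$ in the variables has its coefficient in $\Lambda_\Sigma^k(R)$. Comparing coefficients, the new product of two homogeneous elements is their commutative product plus terms of smaller degree.
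\end{proof}

\begin{proposition}\label{compare}
Suppose that $R$ has a basis $I$. Then $s_{\vec\lambda}\mapsto Z_{\vec\lambda}$ is an isomorphism of Hopf algebras $\iota:\G_\infty(R)\to\G_\infty^\Z(R)$ sending $D_a(t)$ to $E_a(-t)$. Moreover $T_l(a)$ maps to zero in $\Q\otimes\G_\infty^\Sigma(R)$ for $l\notin\Sigma$.
\end{proposition}
\begin{proof}
The map $\iota$ is an additive bijection. Given a polynomial $f=1+\sum_Uf_UU$ with $f_U\in(\bx)\Z[\bx]$, specialise $\ps_l^{(U)}$ to $f_U(x_1^l,\ldots,x_r^l)$ in the first tensor factor of \eqref{rybagf}. By \eqref{cauchy} and \eqref{thetadef}, the result is
\[
\iota\Theta(f)=\prod_{l\geq1}\Theta_l\bigl(f(x_1^l,\ldots,x_r^l)\bigr).
\]
The right side is multiplicative in $f$, so $\iota$ is a ring homomorphism. Taking $f=1-ta$ gives $\iota D_a(t)=E_a(-t)$. Both series are grouplike and their coefficients generate, so $\iota$ preserves the Hopf structure. Finally, the coefficient of $\ps_l^{(U)}$ in \eqref{rybagf} gives $\iota(\ps_l^{(U)})=l\,T_l(U)$. The last assertion follows from Corollary \ref{torsionfree}.
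\end{proof}

\section{The Relations Satisfied by $D_a(t)$}

\begin{proposition}\label{lyndonproduct}
For $\ba\in R^r$ we have
\[
D[a_1](x_1)\cdot\ldots\cdot D[a_r](x_r)=\prod_{w\in\mathcal L_r}D_{w(\ba)}(w(\bx)).
\]
\end{proposition}
\begin{proof}
Put $X_i=x_ia_i$ in \eqref{lyndon} and apply $\Theta$. By \eqref{thetadef}, $\Theta$ preserves congruences modulo each power of $(\bx)$, so it respects the infinite product.
\end{proof}

Write $\mu$ for the M\"obius function. By functoriality, the elements $e_k(a^d)$ for a fixed $a$ lie in the image of $\G_\infty^\Sigma(\Z[y])$, so they commute with one another.

\begin{theorem}\label{relations}
The following hold in $\G_\infty^\Sigma(R)$ for all $a,b\in R$ and $m\notin\Sigma$:
\begin{align}
D_a(u)D_{ba}(uv)^{-1}D_b(v)&=D_b(v)D_{ab}(uv)^{-1}D_a(u),\tag{R1}\label{R1}\\
D_{a+b}(t)&=\prod_{w\in\mathcal L_2}D_{w(a,b)}(t^{|w|}),\tag{R2}\label{R2}\\
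\prod_{d\mid m,\ \mu(d)=1}\Fr_{m/d}D_{a^d}&=\prod_{d\mid m,\ \mu(d)=-1}\Fr_{m/d}D_{a^d}.\tag{R3}\label{R3}
\end{align}
\end{theorem}
\begin{proof}
For \eqref{R1} we argue as in \cite[Theorem 5.4]{Ryba}. The inverse of $(1-X)(1-YX)^{-1}(1-Y)$ is $(1-X)^{-1}+(1-Y)^{-1}-1$, which is symmetric in $X$ and $Y$. Put $X=ua$ and $Y=vb$, and apply $\Theta$. For \eqref{R2}, put $X_1=ta$ and $X_2=tb$ in \eqref{lyndon}, and apply $\Theta$.

For \eqref{R3}, functoriality allows us to take $R$ to be the polynomial ring $\Z[a]$. Then $\G_\infty^\Sigma(R)$ is commutative and torsion-free, so we may take logarithms. By Proposition \ref{compare},
\[
D_b(t)=\exp\Bigl(-\sum_k\frac{P_k(b)t^k}{k}\Bigr),\qquad P_k(b)=\sum_{lj=k}l\,T_l(b^j),
\]
where $T_l=0$ for $l\notin\Sigma$. By \eqref{frob}, we must prove for each $k$ the vanishing of
\[
\sum_{d\mid m}\mu(d)P_{mk/d}(a^d)=\sum_{lj=mk}l\,T_l(a^j)\sum_{d\mid\gcd(m,j)}\mu(d)=\sum_{\substack{lj=mk\\\gcd(m,j)=1}}l\,T_l(a^j).
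\]
In the last sum $m$ divides $l$. Hence $l\notin\Sigma$, and every term is zero.
\end{proof}

\begin{example}
The first three coefficients of \eqref{R2} say that $e_1$ is additive and that
\begin{align*}
e_2(a+b)&=e_2(a)+e_1(a)e_1(b)+e_2(b)-e_1(ab),\\
e_3(a+b)&=\sum_{i=0}^3e_i(a)e_{3-i}(b)-e_1(a)e_1(ab)-e_1(ab)e_1(b)+e_1(a^2b)+e_1(ab^2).
\end{align*}
The formula for $e_2$ is Example 6.4 of \cite{Ryba}. For $m=p$ prime, \eqref{R3} reads $\Fr_pD_a=D_{a^p}$. For $p=2$ its first coefficient is $e_1(a)^2-2e_2(a)=e_1(a^2)$.
\end{example}

\section{The Integral Presentation}
Each coefficient of \eqref{R1}--\eqref{R3} is a finite expression with integer coefficients. When \eqref{R3} is used as a defining relation, the factors in each of its monomials may be written in any order; the proofs apply to every choice. Our filtrations are increasing, exhaustive and indexed by $\Z_{\geq0}$.

\begin{lemma}\label{sandwich}
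Let $\phi:A\to A'$ be a homomorphism of filtered rings. Suppose that there is a surjection $C\to\gr A$ whose composite with $\gr\phi$ is bijective. Then $\phi$ is an isomorphism.
\end{lemma}
\begin{proof}
The surjection is also injective, so $\gr\phi$ is bijective. Now induct on the filtration degree.
\end{proof}

\begin{theorem}\label{main}
For every ring $R$ and truncation set $\Sigma$, the ring $\G_\infty^\Sigma(R)$ is presented over $\Z$ by the generators $e_k(a)$, for $k\geq1$ and $a\in R$, and the relations \eqref{R1}, \eqref{R2}, and \eqref{R3} for $m\in\partial\Sigma$. In particular, \eqref{R1} and \eqref{R2} present Ryba's ring $\G_\infty^\Z(R)$.
\end{theorem}
\begin{proof}
Let $A$ be the ring so presented, filtered by giving $e_k(a)$ degree $k$. Theorem \ref{relations} gives a filtered homomorphism $A\to\G_\infty^\Sigma(R)$.

Consider series over $A$ in which every monomial of degree $d$ has its coefficient in filtration degree $d$. The \emph{symbol} of such a series is obtained by replacing each such coefficient by its class in $\gr_dA$. Symbols are multiplicative. Write $\overline D_a(t)$ for the symbol of $D_a(t)$. The symbol of $D_a(\bx^\alpha)$ is $1$ whenever $\bx^\alpha$ has degree at least two. Similarly, the symbol of $(\Fr_{m/d}D_{a^d})(t^m)$ is $1$ for $d>1$, since the coefficient of $t^{mk}$ has filtration degree $mk/d$. Taking symbols in the three relations therefore gives
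\[
\overline D_a(u)\overline D_b(v)=\overline D_b(v)\overline D_a(u),\qquad\overline D_{a+b}=\overline D_a\overline D_b,\qquad\Fr_m\overline D_a=1.
\]
So $\gr A$ is commutative, and $D[a]\mapsto\overline D_a$ defines a surjection $\Lambda_\Sigma(R)\to\gr A$. By Proposition \ref{pbw}, its composite with $\gr A\to\gr\G_\infty^\Sigma(R)=\Lambda_\Sigma(R)$ is the identity. Apply Lemma \ref{sandwich}.
\end{proof}

Now suppose that $R$ has a totally ordered basis $I$. We eliminate all generators but the $e_k(U)$ with $U\in I$.

\begin{definition}
For $a\in R$, define integers $c_k(a,U)$ by
\[
1-ta=\prod_{k\geq1}\prod_{U\in I}(1-t^kU)^{c_k(a,U)},
\]
where both products are in increasing order and, for each $k$, almost all exponents vanish.
\end{definition}

These integers exist and are unique. Indeed, if $Q_k$ is the product of the factors with index less than $k$, they are determined recursively by
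\[
Q_k^{-1}(1-ta)\equiv1-t^k\sum_Uc_k(a,U)U\pmod{t^{k+1}}.
\]
They depend only on $a$, the ordered basis and its structure constants. For $R=\Z$ and $I=\{1\}$ they are the necklace numbers $\frac1k\sum_{d\mid k}\mu(d)a^{k/d}$.

\begin{theorem}\label{hooks}
Suppose that $R$ has a totally ordered basis $I$. For all $a\in R$,
\begin{equation}\label{expand}
D_a(t)=\prod_{k\geq1}\prod_{U\in I}D_U(t^k)^{c_k(a,U)}.
\end{equation}
Read \eqref{expand} as the definition of $D_a$. Then $\G_\infty^\Sigma(R)$ is presented by the generators $e_k(U)$, $U\in I$, with the relations \eqref{R1} for $a\leq b$ in $I$, and \eqref{R3} for $a\in I$ and $m\in\partial\Sigma$.
\end{theorem}
\begin{proof}
Equation \eqref{expand} follows by applying $\Theta$. Let $A$ be the presented ring, filtered as before. The $k$-th coefficient of \eqref{expand} lies in filtration degree $k$, so the computation of symbols in Theorem \ref{main} still applies. It shows that $\gr A$ is commutative and that $\Fr_m\overline D_U=1$ for $m\in\partial\Sigma$. These relations present $\Lambda_\Sigma(R)$ on the $e_k[U]$, and Lemma \ref{sandwich} applies again.
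\end{proof}

\begin{example}
Let $\Sigma=\{1\}$ and $R=\mathrm{Mat}_d(\Z)$. Our group functor is then the formal group of $GL_d$. So its distribution algebra over $\Z$ is presented by \eqref{R1}, \eqref{R2}, and $\Fr_pD_a=D_{a^p}$ for all primes $p$.
\end{example}

\section{Presentations for Finite $n$}
By Theorem \ref{dist}, the multiplication of $\Wh_\Sigma\otimes R$ induces a third associative product on $\Lambda_\Sigma(R)$, characterised by $\delta(\xi)\circ\delta(\eta)=\delta(\xi\eta)$. For $f\in R[\bx]$, with any constant term, define $\sigma_n(f)$ by
\[
\Theta(1+sf)=\sum_{n\geq0}\sigma_n(f)s^n.
\]
By \eqref{thetadef}, $\sigma_n(f)$ is a polynomial with coefficients in $\Lambda_\Sigma^n(R)$, and these coefficients span $\Lambda^n_\Sigma(R)$ as $f$ varies. We have
\begin{equation}\label{sigma}
\sigma_n(f+g)=\sum_k\sigma_k(f)\cdot\sigma_{n-k}(g),\qquad\sigma_n(fg)=\sigma_n(f)\circ\sigma_n(g).
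\end{equation}
The first identity follows from \eqref{thetadef}. The second is a coefficient of $\Theta(1+sf)\circ\Theta(1+s'g)=\Theta(1+ss'fg)$.

\begin{definition}
Let $\K_n^\Sigma(R)$ be the ring $(\Lambda_\Sigma^n(R),\circ)$. Its identity is $h_n=\sigma_n(1)$. Define $\pi_n:\G_\infty^\Sigma(R)\to\K_n^\Sigma(R)$ by $\pi_n(y)=y\cdot h_{n-k}$ for $y\in\Lambda_\Sigma^k(R)$, where $h_j=0$ for $j<0$.
\end{definition}

\begin{proposition}\label{product}
Each $\pi_n$ is a ring homomorphism. The subgroup $J_n=\bigoplus_{k>n}\Lambda_\Sigma^k(R)$ is an ideal of $\G_\infty^\Sigma(R)$, and $(\pi_0,\ldots,\pi_n)$ induces an isomorphism
\[
\G_\infty^\Sigma(R)/J_n\cong\K_0^\Sigma(R)\times\cdots\times\K_n^\Sigma(R).
\]
It sends $e_n(1)^2$ to $(0,\ldots,0,1)$.
\end{proposition}
\begin{proof}
If $f\in R[\bx]$ has no constant term, then $\Theta(1+f)=\sum_k\sigma_k(f)$. So the first identity in \eqref{sigma} gives $\pi_n\Theta(1+f)=\sigma_n(1+f)$, and the second shows that $\pi_n$ is multiplicative. Clearly $\pi_n(1)=h_n$. The map $(\pi_0,\ldots,\pi_n)$ kills $J_n$ and is unitriangular on $\bigoplus_{k\leq n}\Lambda_\Sigma^k(R)$, so it is surjective with kernel $J_n$. Finally, $e_n(1)=(-1)^n\sigma_n(-1)$ is killed by $\pi_k$ for $k<n$, and its square in $\K_n^\Sigma(R)$ is $\sigma_n(1)$.
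\end{proof}

\begin{definition}
For a partition $\alpha=(\alpha_1,\ldots,\alpha_r)$ with $r$ nonzero parts, and $\ba\in R^r$, put
\[
e_\alpha(\ba)=\sum(-1)^{|\alpha|-k_1-\cdots-k_s}\,e_{k_1}(w_1(\ba))\cdots e_{k_s}(w_s(\ba)).
\]
The sum is over all words containing each letter $X_i$ exactly $\alpha_i$ times, and $w_s^{k_s}\cdots w_1^{k_1}$, with $w_1<\cdots<w_s$, is the Lyndon factorisation of the word. Call $\alpha$ \emph{$n$-critical} if $r\geq2$ and $|\alpha|-\alpha_r\leq n<|\alpha|$.
\end{definition}

The coefficient of $\bx^\alpha$ in Proposition \ref{lyndonproduct} says that
\begin{equation}\label{normal}
e_\alpha(\ba)=e_{\alpha_1}[a_1]\cdot\ldots\cdot e_{\alpha_r}[a_r].
\end{equation}
If $\alpha$ is $n$-critical, then $\alpha_1\leq n$ and $|\alpha|\leq2n$. So there are finitely many such $\alpha$, and $e_\alpha(\ba)$ involves only generators $e_k$ with $k\leq n$.

\begin{theorem}\label{finite}
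Let $R$ be any ring and $n\geq1$. The ring $\K_n^\Sigma(R)$ is presented by the generators $e_k(a)$, for $1\leq k\leq n$ and $a\in R$, and the following relations:
\begin{enumerate}
\item the coefficients of $u^iv^j$ in \eqref{R1}, for $i,j\leq n$;
\item the coefficients of $t^k$ in \eqref{R2}, for $k\leq n$;
\item the coefficients of $t^k$ in \eqref{R3}, for $m\in\partial\Sigma$ and $mk\leq n$;
\item $e_\alpha(\ba)=0$, for every $n$-critical $\alpha$ and every $\ba$;
\item $e_n(1)^2=1$.
\end{enumerate}
Suppose that $R$ has a totally ordered basis $I$. Then one may keep only the generators $e_k(U)$ with $U\in I$, define the other $e_k(a)$ by \eqref{expand}, omit (2), and take $a$, $b$ and the $a_i$ in $I$ in (1), (3) and (4). This presentation is finite if $I$ is finite.
\end{theorem}
\begin{proof}
In either version, let $A$ be the ring presented by all the relations except (5), filtered as before. By Theorem \ref{relations} and \eqref{normal}, there is a filtered homomorphism $A\to\G_\infty^\Sigma(R)/J_n$. The associated graded ring of the target is $\Lambda_\Sigma(R)/J_n$.

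By (1), $\gr A$ is commutative. By (4), the monomial $e_{\alpha_1}(a_1)\cdots e_{\alpha_r}(a_r)$ in the generators vanishes in $\gr A$ whenever $\alpha$ is $n$-critical. Given any monomial of degree greater than $n$, delete factors for as long as the degree stays greater than $n$. At least two factors remain, so what remains is $n$-critical. Hence $\gr A$ vanishes in degrees greater than $n$.

As in Theorems \ref{main} and \ref{hooks}, taking symbols shows that the defining relations of $\Lambda_\Sigma(R)$ of degree at most $n$ hold in $\gr A$. So there is a surjection $\Lambda_\Sigma(R)/J_n\to\gr A$, and Lemma \ref{sandwich} gives $A\cong\G_\infty^\Sigma(R)/J_n$. By Proposition \ref{product}, imposing (5) leaves exactly the factor $\K_n^\Sigma(R)$.
\end{proof}

\begin{example}
Let $R=\Z$, $\Sigma=\Sigma_0$ and $n=2$. Write $x=e_1(1)$ and $y=e_2(1)$, which commute. The critical partitions $(1,1,1)$, $(2,1)$ and $(2,2)$ give
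\[
x^3-3x^2+2x=0,\qquad xy-x^2+x=0,\qquad y^2+y-x^3+2x^2-x=0.
\]
Together with $y^2=1$, these reduce to $x=1+y$ and $y^2=1$. This is the representation ring of $S_2$. For $\Sigma=\Sigma_2$ we add $x^2-2y=x$, which gives $y=1$.
\end{example}

One might hope to replace (4) by the simpler relations $e_k(a)=0$ for $k>n$. We do not claim that our relations are irredundant, but the next two examples rule out this simplification. The second shows that no bound on the number of parts of $\alpha$ works for all $n$.

\begin{example}
By Theorem \ref{main}, $D_a(t)\mapsto(1-at^{n+1})/(1-at)$ defines a homomorphism $\G_\infty(\Z)\to\mathbb F_2$, because the numerator and denominator each satisfy \eqref{R1} and \eqref{R2}. The image of $D_a(t)$ is $1$ for even $a$, and $1+t+\cdots+t^n$ for odd $a$. So $e_k(a)\mapsto0$ for $k>n$, and $e_n(1)\mapsto1$. However, by Proposition \ref{lyndonproduct},
\[
\Theta(1-x-y)\longmapsto\frac{1+x^{n+1}+y^{n+1}}{1+x+y}.
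\]
This is a polynomial only if $(1+x)^{n+1}=1+x^{n+1}$, that is, if $n+1$ is a power of $2$. Since $\pi_n\Theta(1-x-y)$ is a polynomial, the homomorphism does not factor through $\K_n(\Z)$ for any other $n$.
\end{example}

\begin{example}
Let $r\geq1$ and $n=2^{r+1}-2$. Take $M=\Z^{r+1}$ and $R=\Z\oplus M$ with $M^2=0$. The Moore determinant $\det(y_i^{2^j})_{0\leq i,j\leq r}$ is a nonzero form of degree $n+1$ over $\mathbb F_2$. It therefore equals $\phi(\gamma_{n+1}(y))$ for a nonzero linear form $\phi$ on the degree $n+1$ part of the divided power algebra $\Gamma(M/2M)$. Let $B$ be the quotient of this algebra by $\ker\phi$ and all higher degrees. The map
\[
c+v\longmapsto\sum_dc^{n-d}\gamma_d(v)\qquad(c\in1+N,\ v\in N\otimes M)
\]
is a natural homomorphism $1+N\otimes R\to1+N\otimes B$. By Theorem \ref{hopf} it gives a ring homomorphism $\G_\infty^\Sigma(R)\to\G_\infty^{\{1\}}(R)\to B$, which sends $e_n(1)$ to $1$.

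For $v_1,\ldots,v_r\in M$, the $r+1$ coordinates of $v=\sum_ix_iv_i$ are linearly dependent over $\mathbb F_2$, so $\gamma_{n+1}(v)$ vanishes in $B[\bx]$. Hence $e_\alpha(\ba)\mapsto0$ whenever $|\alpha|>n$ and $\alpha$ has at most $r$ parts. On the other hand, taking the $a_i$ to be a basis of $M$ shows that $J_n$ is not killed.
\end{example}

\section{Grothendieck Rings in Arbitrary Characteristic}
Let $\CC$ and $p\geq0$ be as in Section 2.3. Throughout this section, $R=\G(\CC)$ and $\Sigma=\Sigma_p$.

\begin{theorem}\label{groth}
There is a ring isomorphism $\K_n^\Sigma(R)\cong\G(\WW_n(\CC))$. For an object $X$ of $\CC$ and $k\leq n$, it sends the generator $\pi_n(e_k(X))$ to the class of
\[
\Ind_{S_k\times S_{n-k}}^{S_n}\bigl((X^{\boxtimes k}\otimes\mathrm{sgn})\boxtimes\mathbf 1^{\boxtimes(n-k)}\bigr).
\]
Hence Theorem \ref{finite} presents $\G(\WW_n(\CC))$.
\end{theorem}
\begin{proof}
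Induction makes $\mathcal H=\bigoplus_n\G(\WW_n(\CC))$ a commutative graded ring. Let $\mathcal H_0$ be the corresponding ring for the groups $S_n$ over $\Bbbk$. An exact sequence $0\to Y\to X\to Z\to0$ gives an equivariant filtration of $X^{\boxtimes n}$ with quotients $\Ind_{S_i\times S_{n-i}}^{S_n}(Y^{\boxtimes i}\boxtimes Z^{\boxtimes(n-i)})$. So there is a graded ring homomorphism
\[
\Phi:\Lambda(R)\to\mathcal H,\qquad D[X](t)^{-1}\mapsto\sum_n[X^{\boxtimes n}]t^n.
\]
By \eqref{simples}, $\mathcal H$ is a tensor product of copies of $\mathcal H_0$ indexed by $I(\CC)$. Under this identification, $\Phi$ is the tensor product of the ring homomorphisms $\Lambda\to\mathcal H_0$ sending each complete symmetric function to a trivial representation. Each of these is the decomposition map from ordinary to modular characters, and is an isomorphism if $p=0$.

The decomposition map is surjective, and its kernel consists of the virtual characters vanishing on $p$-regular classes \cite[Sections 16.1 and 18.2]{Serre}. In terms of symmetric functions, this is the kernel of setting $\ps_l=0$ for $l\notin\Sigma$. By Corollary \ref{torsionfree}, $\mathcal H_0\cong\Lambda_\Sigma(\Z)$. Therefore $\Phi$ induces an isomorphism $\Lambda_\Sigma(R)\cong\mathcal H$.

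It remains to compare $\circ$ with the tensor product. Let $X=\bigoplus_\alpha X_\alpha$ be an object graded by finitely many monomials $\bx^\alpha$, and put $f_X=\sum_\alpha\bx^\alpha[X_\alpha]$. By the first identity in \eqref{sigma}, the graded class of $X^{\boxtimes n}$ is $\Phi\sigma_n(f_X)$. The equivariant isomorphism $X^{\boxtimes n}\otimes Y^{\boxtimes n}\cong(X\otimes Y)^{\boxtimes n}$ gives
\[
\Phi\sigma_n(f_X)\,\Phi\sigma_n(f_Y)=\Phi\sigma_n(f_Xf_Y)=\Phi\bigl(\sigma_n(f_X)\circ\sigma_n(f_Y)\bigr).
\]
The coefficients of the $\sigma_n(f_X)$ include all monomials of degree $n$ in the complete symmetric functions of the $\Lambda^{(U)}$, so they span. Grading $X$ and $Y$ by disjoint variables shows that $\Phi$ takes $\circ$ to the tensor product.

Finally, $[L]\mapsto[X^{\boxtimes k}\otimes L]$ is a ring homomorphism $\mathcal H_0\to\mathcal H$ sending trivial representations to the $[X^{\boxtimes k}]$. Hence $\Phi(e_k[X])=[X^{\boxtimes k}\otimes\mathrm{sgn}]$, which identifies the generators.
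\end{proof}

\begin{corollary}
For a finite group $G$, Theorem \ref{finite} gives a finite presentation of the character ring of $G\wr S_n$ in terms of the structure constants of the character ring of $G$. The same holds for the rings of Brauer characters at any prime.
\end{corollary}

For $p=0$ the limiting ring is $\G_\infty^\Z(R)=\G(S_t(\CC))$ by \cite{RybaStable,Ryba}, and Theorem \ref{main} presents it. For general $p$ we form the limit by an ultraproduct, following a construction of Deligne for symmetric groups (see \cite{HarmanModular}). Assume that $\mathbf 1$ is simple, as it is in a tensor category.

Simple $\Bbbk S_n$-modules $L^\nu$ are indexed by $p$-regular partitions, every partition being $0$-regular. So the objects \eqref{simples} may be written $L(\vec\nu)$, where $\vec\nu$ is a family of $p$-regular partitions. For large $n$, let $\vec\nu[n]$ be obtained by adding a first row to $\vec\nu(\mathbf 1)$ so that the total size is $n$. Fix a nonprincipal ultrafilter $\mathfrak u$ on $\Z_{>0}$. The ultraproduct of the $\WW_n(\CC)$ is an abelian monoidal category, in which each sequence $(L(\vec\nu[n]))_n$ is a simple object. Let $\WW_{\mathfrak u}(\CC)$ be the Serre subcategory generated by these objects.

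\begin{theorem}\label{ultra}
The category $\WW_{\mathfrak u}(\CC)$ is closed under tensor products, and its Grothendieck ring is $\G_\infty^\Sigma(R)$. For $p>0$ this ring is therefore presented by \eqref{R1}, \eqref{R2} and $\Fr_pD_a=D_{a^p}$.
\end{theorem}
\begin{proof}
We use two facts about Specht modules $\mathcal S^\lambda$. First, every composition factor $L^\nu$ of $\mathcal S^\lambda$ has $\nu$ dominating $\lambda$, and $L^\lambda$ occurs once if $\lambda$ is $p$-regular \cite[Section 12]{James}. Second, for fixed $\lambda$ and $\nu$, the multiplicity of $L^{\nu[n]}$ in $\mathcal S^{\lambda[n]}$ is eventually periodic in $n$ \cite{HarmanModular}. In particular it is constant on a set in $\mathfrak u$.

In the ultraproduct of the rings $\G(\WW_n(\CC))$, let $\mathcal Z$ be the span of the linearly independent elements $\ell_{\vec\nu}=([L(\vec\nu[n])])_n$. A sequence of objects lies in $\WW_{\mathfrak u}(\CC)$ exactly when its class lies in $\mathcal Z$, and $\mathcal Z$ is the Grothendieck group of $\WW_{\mathfrak u}(\CC)$. So it suffices to show that the ring homomorphism $\pi=(\pi_n)_n$ maps $\G_\infty^\Sigma(R)$ bijectively onto $\mathcal Z$.

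By the first fact and the proof of Theorem \ref{groth}, the $s_{\vec\lambda}$ with $\vec\lambda$ $p$-regular form a basis of $\Lambda_\Sigma(R)$. By the Pieri rule, for large $n$, $\pi_n(s_{\vec\lambda})$ is $s_{\vec\lambda[n]}$ plus a sum of terms $s_{\vec\kappa[n]}$, over a fixed finite set of $\vec\kappa$ with $|\vec\kappa|<|\vec\lambda|$. The two facts now show that $\pi(s_{\vec\lambda})$ is $\ell_{\vec\lambda}$ plus a finite integer combination of other $\ell_{\vec\nu}$. Each such $\vec\nu$ either has smaller total size than $\vec\lambda$, or has components of the same sizes which dominate those of $\vec\lambda$. Thus $\pi$ is unitriangular for a well-founded order, and is a bijection onto $\mathcal Z$.
\end{proof}

\section{$\lambda$-Ring Structure}
Here $R$ is again arbitrary, and $\Sigma=\Sigma_0$. A \emph{pre-$\lambda$-ring} is a commutative ring $A$ with a group homomorphism $\lambda_t:A\to1+tA[[t]]$ such that $\lambda_t(a)\equiv1+at$ modulo $t^2$. It is a \emph{$\lambda$-ring} if the coefficients $\lambda^k$ of $\lambda_t$ also satisfy the universal formulae for $\lambda^k(ab)$ and $\lambda^j(\lambda^k(a))$. The ring $\Lambda$ is the free $\lambda$-ring on $e_1$, with $\lambda^k(e_1)=e_k$, and $\bigotimes_{U\in I}\Lambda^{(U)}$ is the free $\lambda$-ring on the set $I$ \cite{Knutson}. We record a standard consequence.

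\begin{lemma}\label{freelambda}
For every abelian group $M$, the ring $\Lambda(M)$ is the free $\lambda$-ring on the group $M$, with $\lambda_{-t}(e_1[a])=D[a](t)$.
\end{lemma}
\begin{proof}
For free $M$ this was just recalled; the formula extends from a basis by additivity. Write a general $M$ as $F/K$ with $F$ free. Then $\Lambda(M)=\Lambda(F)/J$, where $J$ is generated by the $\lambda^k(e_1[a])$ with $k\geq1$ and $a\in K$. By the formulae for sums and products, the elements $y$ with $\lambda^j(y)\in J$ for all $j\geq1$ form an ideal. It contains the generators of $J$, since $\lambda^j(\lambda^k(y))$ is a polynomial without constant term in the $\lambda^i(y)$, $i\geq1$. So $J$ is the $\lambda$-ideal generated by $e_1[K]$, and the quotient has the required universal property.
\end{proof}

\begin{theorem}\label{lambda}
For any ring $R$ the following are equivalent:
\begin{enumerate}
\item $R$ admits a pre-$\lambda$-ring structure;
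\item $\G_\infty(R)$ admits a $\lambda$-ring structure;
\item $\G_\infty(R)$ admits a pre-$\lambda$-ring structure.
\end{enumerate}
Given a pre-$\lambda$-ring structure on $R$, there is a unique $\lambda$-ring structure on $\G_\infty(R)$ with
\begin{equation}\label{lambdaformula}
\lambda_{-t}(e_1(a))=\Theta(\lambda_{-t}(a)).
\end{equation}
With this structure, $e_1:R\to\G_\infty(R)$ exhibits $\G_\infty(R)$ as the free $\lambda$-ring on the additive group of $R$, and $\G_\infty(R)\cong\Lambda(R)$ as Hopf algebras.
\end{theorem}
\begin{proof}
Assume (1). Then $R$ is commutative, and so is $\G_\infty(R)$. The map $a\mapsto\Theta(\lambda_{-t}(a))$ takes sums to products, so there is a ring homomorphism
\[
\Psi:\Lambda(R)\to\G_\infty(R),\qquad D[a](t)\mapsto\Theta(\lambda_{-t}(a)).
\]
Write $\lambda_{-t}(a)=1-\sum_kt^ka_k$, so that $a_1=a$. By \eqref{thetadef}, $\Theta(\lambda_{-t}(a))=D[a](t)\cdot\prod_{k\geq2}D[a_k](t^k)$. Hence $\Psi$ is filtered and $\gr\Psi$ is the identity, so $\Psi$ is an isomorphism. It sends the grouplike series $D[a]$ to grouplike series, so it is an isomorphism of Hopf algebras. Transporting the structure of Lemma \ref{freelambda} proves (2), \eqref{lambdaformula} and freeness. For any $\lambda$-ring structure satisfying \eqref{lambdaformula}, the $\lambda$-homomorphism $\Lambda(R)\to\G_\infty(R)$ extending $e_1$ equals $\Psi$. This proves uniqueness.

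Clearly (2) implies (3). Assume (3). The map $a\mapsto e_1[a]=\sigma_1(a)$ identifies $R$ with $\K_1(R)$ as a ring, by \eqref{sigma}. So $\pi_1:\G_\infty(R)\to R$ is a ring homomorphism with $\pi_1(e_1(a))=a$. It follows that $R$ is commutative, and that $a\mapsto\pi_1(\lambda_t(e_1(a)))$ is a pre-$\lambda$-ring structure on $R$.
\end{proof}

\begin{remark}
When $R$ is a $\lambda$-ring which is free over $\Z$, equation \eqref{lambdaformula} is the formula of \cite[Theorem 7.2]{Ryba}, so we recover the structure given there. For free $R$, condition (1) just says that $R$ is commutative, since we may put $\lambda_t(U)=1+Ut$ on a basis. In the presence of torsion it is a real restriction. For example it fails for $R=\mathbb F_p$, because $(1+t+\cdots)^p=1+t^p+\cdots\neq1$.
\end{remark}

\begin{thebibliography}{EGNO15}
\bibitem[Ami80]{Amitsur} S. A. Amitsur, \emph{On the characteristic polynomial of a sum of matrices}, Linear and Multilinear Algebra 8 (1980), 177--182.
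\bibitem[Car67]{Cartier} P. Cartier, \emph{Groupes formels associ\'es aux anneaux de Witt g\'en\'eralis\'es}, C. R. Acad. Sci. Paris 265 (1967).
\bibitem[Dom16]{Domokos} M. Domokos, \emph{Applications of multisymmetric syzygies in invariant theory}, arXiv:1612.00302.
\bibitem[EGNO15]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, American Mathematical Society, 2015.
\bibitem[Har14]{Harman} N. Harman, \emph{Generators for the representation rings of certain wreath products}, arXiv:1410.1786.
\bibitem[Har15]{HarmanModular} N. Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.
\bibitem[Haz08]{Hazewinkel} M. Hazewinkel, \emph{Witt vectors. Part 1}, arXiv:0804.3888.
\bibitem[Jam78]{James} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics 682, Springer, 1978.
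\bibitem[Knu73]{Knutson} D. Knutson, \emph{$\lambda$-Rings and the Representation Theory of the Symmetric Group}, Lecture Notes in Mathematics 308, Springer, 1973.
\bibitem[Lee23]{Lee} M. Lee, \emph{The Frobenius transform of a symmetric function}, arXiv:2307.06678.
\bibitem[Lot83]{Lothaire} M. Lothaire, \emph{Combinatorics on Words}, Addison-Wesley, 1983.
\bibitem[Mac95]{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.
\bibitem[Mor12]{Mori} M. Mori, \emph{On representation categories of wreath products in non-integral rank}, Adv. Math. 231 (2012), 1--42.
\bibitem[RS87]{RS} C. Reutenauer and M.-P. Sch\"utzenberger, \emph{A formula for the determinant of a sum of matrices}, Lett. Math. Phys. 13 (1987), 299--302.
\bibitem[Rob80]{Roby} N. Roby, \emph{Lois polyn\^omes multiplicatives universelles}, C. R. Acad. Sci. Paris 290 (1980).
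\bibitem[Ryb17]{RybaStable} C. Ryba, \emph{Stable Grothendieck rings of wreath product categories}, arXiv:1704.02226.
\bibitem[Ryb18]{Ryba} C. Ryba, \emph{The structure of the Grothendieck rings of wreath product Deligne categories and their generalisations}, arXiv:1810.11171. (Numbering refers to the arXiv text.)
\bibitem[Ser77]{Serre} J.-P. Serre, \emph{Linear Representations of Finite Groups}, Springer, 1977.
\bibitem[SZZ24]{SZZ} J.-C. Sun, C. Zhang and H. Zhu, \emph{Kronecker coefficients and Harrison centres of the representation ring of the symmetric group}, arXiv:2407.18152.
\bibitem[Vac06]{Vaccarino} F. Vaccarino, \emph{Generalized symmetric functions and invariants of matrices}, arXiv:math/0605443.
\end{thebibliography}

\end{document}
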